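# The largest Z′-induced single top rate in the Left-Right Mirror Model at an e⁻e⁺ collider with √s = 240 GeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flavor-changing neutral currents (FCNC) allow single top production, $e^+e^-\to tc$, at the Circular Electron-Positron Collider (CEPC). In the Left-Right Mirror Model this signal has been reported to be observable for $Z'$ masses up to 7 TeV. We find the largest tree-level rate that the $Z'$ can induce, over all fermion mass matrices, and construct matrices that reach it. The scenarios proposed earlier give less than one event, and for equal left and right gauge couplings an allowed $Z'$ cannot produce a $5\sigma$ semileptonic signal. For a larger $SU(2)_R$ coupling we give benchmarks, compatible with present data, whose rates are 3000 to 5600 times the best earlier one. With an analytic upper bound on the $Wq\bar q'$ background, a parton-level projection gives $5\sigma$ up to $m_{Z'}=9.1$ TeV with 21.6 ab⁻¹.

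## 1 Introduction

The top quark is a natural place to look for new flavor physics, since its FCNC couplings are negligible in the Standard Model (SM) and are only loosely constrained. A Higgs factory runs below the $t\bar t$ threshold, but it can test these couplings through $e^+e^-\to t\bar c+\bar tc$. Sensitivities to effective operators are given in Refs. [1–3]. Production through a $Z'$ near 1 TeV was studied in a universal seesaw texture [4] and in $U(1)'$ models [5]. Positivity relates the same operators to flavor-conserving ones [6].

Arroyo-Ureña et al. [7] studied the process in the Left-Right Mirror Model (LRMM) [8,9]. They reported a detectable signal with 4850 fb⁻¹ at $m_{Z'}=7$ TeV, treating the fermion and gauge mixing parameters as independent inputs. In the model these parameters follow from the mass matrices. To our knowledge, the largest rate that those matrices allow has not been determined.

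Here we determine it for the $Z'$-induced signal, and show that the scenarios of Ref. [7] are unobservable. We then replace them with scenarios that nearly saturate the maximum and can be seen at higher masses. The bound and the construction are proved at tree level. The significance is an analytic leading-order projection, and no simulation is used.

Section 2 derives the allowed mixing. Section 3 treats the constraints, the cross section and the backgrounds. Section 4 concludes.

## 2 The Left-Right Mirror Model: exact couplings and mixing

### 2.1 Neutral gauge bosons

The electroweak group is $SU(2)_L\times SU(2)_R\times U(1)$, with couplings $g_L,g_R,g_1$. It is broken by one doublet of each $SU(2)$, with vacuum values $v$ and $v'$. As in the Lagrangian of Ref. [7], $g_R$ and the Yukawa matrices are free. Parity would require $g_R=g_L$.

In the basis $(W_L^3,W_R^3,B)$, put $\mathbf u=(g_L,0,-g_1)$ and $\mathbf u'=(0,g_R,-g_1)$. The mass matrix, and the coupling of a fermion with isospins $T_L,T_R$ and charge $Q$, are

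$$
\mathcal M^2=\tfrac14\left(v^2\mathbf u\mathbf u^T+v'^2\mathbf u'\mathbf u'^T\right),\qquad \mathbf j=T_L\mathbf u+T_R\mathbf u'+(0,0,g_1Q). \tag{1}
$$

We define

$$
g_Y^{-2}=g_R^{-2}+g_1^{-2},\quad g_Z^2=g_L^2+g_Y^2,\quad \xi=\frac{g_Y^2}{g_R^2},\quad g'^2=g_R^2+g_1^2=\frac{g_R^2}{1-\xi}.
$$

For $v'\gg v$ the $Z'$ has mass $g'v'/2$ and couples as $g'(T_R-\xi Y)$, where $Y=Q-T_L$. The $Z$–$Z'$ mixing angle is then fixed:

$$
|\Theta|\simeq \xi\,\frac{g'}{g_Z}\,\frac{m_Z^2}{m_{Z'}^2}. \tag{2}
$$

Our inputs are $v=246.22$, $m_Z=91.19$, $m_W=80.38$ and $m_t=172.76$ GeV, with $s_W^2=0.231$ and $g_Z=2m_Z/v$. Thus $g_L^2=0.422$ and $g_Y^2=0.1267$.

### 2.2 Fermion mixing and its upper limit

The up-type mass term is $\bar\psi_L\mathsf M\psi_R$, with $3\times3$ blocks

$$
\mathsf M=\begin{pmatrix}K&0\\ \mu&K'\end{pmatrix}.
$$

The rows are the left-handed doublets and mirror singlets. The columns are the right-handed singlets and mirror doublets. We write the largest singular value of $K$ as $k=yv/\sqrt2$, so $y$ is the largest Yukawa coupling of the light doublet.

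Let $m=\mathrm{diag}(m_u,m_c,m_t)$. The light eigenvectors form orthonormal columns obeying

$$
\mathsf M\binom{A_R}{F_R}=\binom{A_L}{F_L}m,\qquad \mathsf M^\dagger\binom{A_L}{F_L}=\binom{A_R}{F_R}m. \tag{3}
$$

The neutral currents depend on $\eta=A_L^\dagger A_L$ and $\lambda=F_R^\dagger F_R$, called $\eta_L$ and $\lambda_R$ in Ref. [7]. The left- and right-handed $tc$ couplings are $\eta_{tc}\mathbf u/2$ and $\lambda_{tc}\mathbf u'/2$. Orthonormality gives

$$
0\le\eta\le1,\qquad 0\le\lambda\le1,\qquad A_R^\dagger A_R=1-\lambda. \tag{4}
$$

The first row of Eq. (3) reads $KA_R=A_Lm$. Multiplying it by its adjoint gives $m\eta m\le k^2(1-\lambda)$. Let $\eta_0$ be the smallest eigenvalue of $\eta$, which data place close to 1. Then

$$
0\le\lambda\le\Omega\equiv1-\eta_0m^2/k^2 .
$$

The matrix $X=\Omega^{-1/2}\lambda\,\Omega^{-1/2}$ has its spectrum in $[0,1]$. Hence $\|X-\frac12\|\le\frac12$ and $|X_{tc}|\le\frac12$. A singular $\Omega$ is covered by continuity. With $y_t=\sqrt2m_t/v$, every mass matrix therefore satisfies

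$$
|\lambda_{tc}|\le\tfrac12\sqrt{1-\eta_0\,y_t^2/y^2}. \tag{5}
$$

Charged leptons are treated in the same way, so $0\le\lambda_{ee}\le1$. By Eq. (3), the two neutral scalars couple to light fermions through $\eta m/v$ and $m\lambda/v'$. Their exchange is proportional to $m_e$ and is dropped.

### 2.3 Mass matrices that reach the limit

Choose any Hermitian $\lambda$ with $0\le\lambda<1$, and any $k'>m_t$. Set $\eta=1-m\lambda m/k'^2$ and

$$
K=\eta^{1/2}m\,(1-\lambda)^{-1/2},\qquad K'=k'\,\mathbb 1,\qquad \mu=\lambda^{1/2}\Big(\frac{m^2}{k'}-k'\Big)(1-\lambda)^{-1/2}. \tag{6}
$$

The light eigenvectors are then exactly

$$
A_R=(1-\lambda)^{1/2},\quad F_R=\lambda^{1/2},\quad A_L=\eta^{1/2},\quad F_L=\lambda^{1/2}m/k'.
$$

Their orthonormality and three of the four rows of Eq. (3) are immediate. The remaining row is

$$
K^\dagger A_L+\mu^\dagger F_L=A_R^{-1}\Big[m\eta+\Big(\frac{m^2}{k'^2}-1\Big)\lambda m\Big]=A_R^{-1}(1-\lambda)m=A_Rm .
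$$

Since $K'$ is a submatrix of $\mathsf M$, the three largest singular values of $\mathsf M$ are at least $k'$. All mirror fermions therefore have mass at least $k'$. Also, $\|K\|\le k$ whenever $\lambda\le1-m^2/k^2$, because $\eta\le1$.

For $k>m_t$, this last condition is met by

$$
\lambda=\tfrac12rr^T,\qquad r=\Big(0,\ \sqrt{1-m_c^2/k^2},\ \sqrt{1-m_t^2/k^2}\Big)^T. \tag{7}
$$

This choice saturates Eq. (5), up to corrections from $m_c^2/k^2$ and $1-\eta_0\le m_t^2/k'^2$.

## 3 Phenomenological analysis of $e^+e^-\to tc$

### 3.1 Benchmarks and constraints

We use Eq. (6) in every sector, with $k'=4$ TeV.

- For up-type quarks we take Eq. (7) with $y=2$. This gives $\lambda_{tc}=0.434$, $\lambda_{cc}=0.500$ and $\lambda_{tt}=0.377$.
- For the electron we take $\lambda_{ee}=0.99$.
- All other fermions have $\lambda=0$. The CKM matrix multiplies the down-type $K$ from the left. Tiny extra entries in $\mu$ let the mirror fermions decay.
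- The two scalars do not mix, and $g_R=3$ or $3.5$.

Both gauge couplings satisfy $g_R^2<4\pi$, and the loop parameter $g_R^2/16\pi^2$ is at most 0.08. The group $SU(2)_R$ is asymptotically free, having the same matter content as $SU(2)_L$.

There is no tree-level FCNC in $K$, $B$ or $D$ mesons or among leptons. The $W'$ connects light quarks only to mirror quarks. The left-handed mixing is small: $|\eta_{tc}|<10^{-5}$ and $1-\eta_{tt}=7\times10^{-4}$. The $Z'$ coupling to valence quarks is below 0.03, so resonance searches do not reach 7 TeV.

Table 1 lists the leading indirect effects at our most strongly coupled point. There $G=g'^2/m_{Z'}^2$, $q_e=\xi-\lambda_{ee}/2$ and $q_i=\lambda_{ii}/2-2\xi/3$ for $i=u,c,t$. The conventional scale of a contact coefficient $C$ is $\Lambda_{\rm CI}=\sqrt{4\pi/\lvert C\rvert}$. All entries are allowed, and the $Z'$ effects decrease at higher mass.

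**Table 1.** Indirect effects for $g_R=3.5$ and $m_{Z'}=7$ TeV.

| Observable | Effect | Present sensitivity |
|---|---|---|
| Bhabha scattering | $Gq_e^2=0.059$ TeV⁻², $\Lambda_{\rm CI}=15$ TeV | below 10 TeV [10] |
| $eecc$ contact term | $G\lvert q_eq_c\rvert=0.030$ TeV⁻², $\Lambda_{\rm CI}=21$ TeV | below 10 TeV [10]; about 0.1 TeV⁻² [11] |
| Valence Drell–Yan | $G\lvert q_eq_u\rvert=8\times10^{-4}$ TeV⁻², $\Lambda_{\rm CI}\approx120$ TeV | at most 36 TeV [12] |
| Electron weak charge | $+v^2Gq_e^2=+0.0036$ | data minus SM: $+0.007\pm0.005$ [13] |
| $Ze_Re_R$, mixing | $\xi\lvert q_e\rvert v^2G/4=2\times10^{-5}$ | $3\times10^{-4}$ [14] |
| $Ze_Re_R$, top loop [15] | $\frac{3m_t^2}{8\pi^2}G\lvert q_eq_t\rvert\ln\frac{m_{Z'}}{m_t}=9\times10^{-5}$ | $3\times10^{-4}$ [14] |
| $T$ parameter, from the 11 TeV top partner [16] | about 0.015 | about 0.1 [14] |

### 3.2 Single top production and its maximum

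We neglect $m_c$ and $m_e$, and take $\eta_{ee}=1$. Gauge boson exchange gives the interaction $C_{hh'}(\bar e\gamma^\mu P_he)(\bar t\gamma_\mu P_{h'}c)$, with $C_{hh'}=\mathbf j_e^T(s-\mathcal M^2)^{-1}\mathbf j_{tc}$. Equation (1) implies

$$
(s-\mathcal M^2)^{-1}\mathbf u'=\frac{\frac14v^2g_1^2\,\mathbf u+\left[s-\frac14v^2(g_L^2+g_1^2)\right]\mathbf u'}{(s-m_Z^2)(s-m_{Z'}^2)} .
$$

We contract this with $\mathbf j_e$ and use $(g_L^2+g_1^2)g'^2-g_1^4=g'^2g_Z^2$. The result, exact in the $Z$–$Z'$ mixing, is

$$
C_{hR}=\frac{\lambda_{tc}g'^2}{2}\,\frac{T_R\,(s-g_Z^2v^2/4)-\xi\,(Ys-Qm_W^2)}{(s-m_Z^2)(s-m_{Z'}^2)}. \tag{8}
$$

Here $T_R=0$ for $e_L$ and $T_R=-\lambda_{ee}/2$ for $e_R$. This is the $Z'$-induced amplitude. It includes $Z$ exchange through mixing and vanishes as $m_{Z'}\to\infty$.

The same calculation for the left-handed current gives

$$
C_{hL}=\frac{\eta_{tc}g_Z^2}{2}\,\frac{T_L-s_W^2Q}{s-m_Z^2},
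$$

up to relative corrections of order $s/m_{Z'}^2$.

The four helicity amplitudes do not interfere. For equal chiralities the spin and color sum is $48|C|^2(p_{e^-}\!\cdot p_{\bar c})(p_{e^+}\!\cdot p_t)$. For opposite chiralities the beams are exchanged. Integrating and adding both top charges gives

$$
\sigma=\frac{s}{8\pi}(1-x)^2\Big(1+\frac x2\Big)\sum_{h,h'}|C_{hh'}|^2=261\ \text{fb}\times\text{TeV}^4\sum_{h,h'}|C_{hh'}|^2,\qquad x=\frac{m_t^2}{s}. \tag{9}
$$

This agrees with the contact formula in Ref. [3].

The left-handed part is $\sigma_L=1.02\ \text{pb}\times|\eta_{tc}|^2$. Since $\mathrm{BR}(t\to Zc)\ge0.46|\eta_{tc}|^2$, it obeys $\sigma_L\le2.2\ \text{pb}\times\mathrm{BR}(t\to Zc)$. It is the familiar effect of vector-like singlet quarks [17], and it carries no information about $m_{Z'}$.

For the $Z'$-induced part we write $\sigma_R=261\ \text{fb}\,(\text{TeV}/\Lambda)^4$ and set $g_Z^2v^2/4=m_Z^2$ in Eq. (8). Then

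$$
\frac1{\Lambda^2}=\frac{|\lambda_{tc}|\,g'^2}{2(m_{Z'}^2-s)}\sqrt{a_L^2\xi^2+\Big(a_R\xi-\frac{\lambda_{ee}}2\Big)^2}, \tag{10}
$$

where $a_L=(s/2-m_W^2)/(s-m_Z^2)=0.453$ and $a_R=(s-m_W^2)/(s-m_Z^2)=1.038$. The square root is convex in $\lambda_{ee}$, so it is largest at 0 or 1. Combining this with Eq. (5) gives our main bound:

$$
\boxed{\ \frac1{\Lambda^2}\le\frac{F(g_R)}{4(m_{Z'}^2-s)}\sqrt{1-\eta_0\frac{y_t^2}{y^2}},\qquad F=g'^2\max_{\ell=0,1}\sqrt{a_L^2\xi^2+\Big(a_R\xi-\frac\ell2\Big)^2}\ } \tag{11}
$$

The bound is sharp, because the matrices of Section 2.3 saturate Eq. (5) and realize any $\lambda_{ee}\in[0,1)$.

For $g_R\ge g_L$ there is also the simpler bound $F<g_R^2/2$. The branch $\ell=0$ equals $1.132g_1^2<g_L^2/2$. The branch $\ell=1$ is at most $g_R^2/2-(a_R-\frac12-a_L)g_1^2$, by the triangle inequality.

**Table 2.** The bound (11) with no restriction on $y$.

| $g_R$ | $g_L$ | 2 | 3 | 3.5 |
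|---|---|---|---|---|
| $F$ | 0.205 | 1.93 | 4.43 | 6.06 |
| Largest $\sigma_R$ at 7 TeV (fb) | $2.9\times10^{-4}$ | 0.025 | 0.134 | 0.250 |
| Largest $m_{Z'}$ with $\Lambda\le10$ TeV (TeV) | 2.3 | 7.0 | 10.5 | 12.3 |

**The scenarios of Ref. [7].** For a $Ztc$ vertex with chiral couplings $g_Z\epsilon_{L,R}$ and SM electron couplings, Eq. (9) gives $\sigma=4.06\ \text{pb}\,(\epsilon_L^2+\epsilon_R^2)$. Using the vertices printed in Ref. [7], with $g_R=g_L$, we obtain:

| Scenario | $\lvert\epsilon_L\rvert$ | $\lvert\epsilon_R\rvert$ | $\sigma$ (fb) | Events in 5 ab⁻¹ |
|---|---|---|---|---|
| (a) | $9.0\times10^{-5}$ | $1.6\times10^{-6}$ | $3.3\times10^{-5}$ | 0.16 |
| (b) | $1.5\times10^{-5}$ | $1.7\times10^{-5}$ | $2.1\times10^{-6}$ | 0.01 |
| (c) | $5.0\times10^{-5}$ | $5.2\times10^{-6}$ | $1.0\times10^{-5}$ | 0.05 |

These yields precede all branching ratios and cuts, so we cannot reproduce the reported significance. In addition, the diagonal value $\eta\simeq2.1$ used there violates Eq. (4). The angles $\sin\Theta\ge10^{-3}$ also exceed the value $5\times10^{-5}$ given by Eq. (2).

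**Equal gauge couplings.** The criterion $S/\sqrt{S+B}\ge5$ of Ref. [7] requires $S\ge25$, even without background. Assume, as that work does, $\mathrm{BR}(t\to Zc)\le5\times10^{-6}$ and $m_{Z'}\ge4$ TeV. For $g_R=g_L$ we then have $\sigma_L\le0.011$ fb and $\sigma_R\le0.0027$ fb. With a branching ratio of $2/9$ into $e$ and $\mu$, this gives fewer than 16 events in 5 ab⁻¹.

No choice of mass matrices can therefore reach $5\sigma$ under these assumptions. Even with 21.6 ab⁻¹ and perfect efficiency, $\sigma_R$ alone would need $m_{Z'}\le3.4$ TeV.

**The new benchmarks.** For $g_R=3$ and $3.5$, Eq. (10) gives

$$
\Lambda^{-2}=\frac{0.952}{m_{Z'}^2-s}\qquad\text{and}\qquad\Lambda^{-2}=\frac{1.301}{m_{Z'}^2-s}. \tag{12}
$$

Both are about 1% below the bound (11) at $y=2$. At 7 TeV the cross sections are 0.099 and 0.184 fb.

#### 3.2.1 Signal versus background

We use the final state $\ell\nu bc$, with $\ell=e,\mu$, one $b$ tag and one $c$ tag. As in Ref. [7], the background is $e^+e^-\to Wq\bar q'$, and we include its irreducible $V_{cb}$ part. The leptonic $W$ is on shell. The signal has a right-handed charm quark, so it does not interfere with this background. We impose three cuts:

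1. The $c$-tagged jet has $52.8<E_c<62.8$ GeV. This window retains 93% of the top Breit–Wigner peak.
2. The dijet mass lies in bin I, $20<m_{jj}<60$ GeV, or bin II, $100<m_{jj}<140$ GeV.
3. A leptonic $W^+$ moves into the hemisphere of the outgoing $e^-$ beam direction, and a $W^-$ into the opposite one.

The third cut is related to the charge-signed top angle of Ref. [1]. It works well here because the signal comes from $e_R$, while the background peaks in the rejected hemisphere through neutrino exchange.

**Signal.** The coefficient $C_{RR}$ supplies more than 99.9% of the rate. Including the top decay and summing over $W$ polarizations gives

$$
|M|^2\propto(p_{e^-}\!\cdot p_c)(p_{e^+}\!\cdot n),\qquad n=p_b+\Big(\frac{m_t^2}{m_W^2}-1\Big)p_W .
$$

Average the beam direction $\hat z$ over the accepted hemisphere, where $\langle\hat z\rangle=\hat p_W/2$ and $\langle\hat z_i\hat z_j\rangle=\delta_{ij}/3$. The fraction $f$ of the signal that passes cut 3 is distributed as

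$$
\frac{df}{dm_{jj}^2}=\frac{N_0+N_1}{2\int N_0\,dm_{jj}^2},\quad N_0=\frac{2E_cn^0+p_c\!\cdot n}{3},\quad N_1=\frac{n^0\,p_c\!\cdot p_W-E_c\,n\!\cdot p_W}{2|\vec p_W|}. \tag{13}
$$

Here $E_c=(s-m_t^2)/2\sqrt s$, $E_W=(s+m_W^2-m_{jj}^2)/2\sqrt s$ and $2p_c\cdot p_W=s-m_t^2-m_{jj}^2$. The integral runs from 0 to $(m_t^2-m_W^2)(s-m_t^2)/m_t^2$.

**Background.** Consider one $W$ charge and one quark pair, with the CKM factor removed. The seven diagrams form three groups: the $WW^*$ diagrams, and $W$ emission from the up or the down quark line. The square root of a cross section in a fixed region is an $L^2$ norm. Hence, whatever the interference,

$$
\sqrt{\bar\sigma}\le\sqrt{\sigma_{WW^*}}+\sqrt{\sigma_u}+\sqrt{\sigma_d}. \tag{14}
$$

For the first group we use the Born cross section for $W$ bosons of masses $m_W$ and $m_{jj}$ [18]. Let $\vartheta$ be the angle between the $W^+$ and the $e^+$, and define

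$$
\Sigma=m_W^2+m_{jj}^2,\quad \Pi=m_W^2m_{jj}^2,\quad D=s-\Sigma,\quad R=\sqrt{D^2-4\Pi},
$$

together with $t=(R\cos\vartheta-D)/2$ and $N=\frac32R^2\sin^2\vartheta$. Then

$$
\frac{d\sigma_0}{d\cos\vartheta}=\frac{g_L^4R}{3072\pi s^2\Pi}\left[h_t-2\kappa_Lh_i+(\kappa_L^2+\kappa_R^2)h_s\right], \tag{15}
$$

$$
\begin{aligned}
h_t&=N(1+4\Pi/t^2)+12s\Sigma,\\
s\,h_i&=N(D-4\Pi/t)+12s\Sigma\,(D+2\Pi/t),\\
s^2h_s&=N(R^2+12\Pi)+12s\Sigma R^2 .
\end{aligned}
$$

The couplings are $\kappa_L=1+(1-2s_W^2)m_Z^2/(s-m_Z^2)$ and $\kappa_R=-2s_W^2m_Z^2/(s-m_Z^2)$. As a check, Eq. (15) integrates to the known Born value, 16.8 pb, at $m_{jj}=m_W$. We call its elementary integral over $\cos\vartheta<0$ $\sigma_0^-$.

Let $z$ be the cosine of the decay angle in the $W^*$ frame, so that $4\sqrt s\,E_c=s+m_{jj}^2-m_W^2+Rz$. No cut depends on the decay azimuth. The distribution in $z$ is therefore a mixture of $\frac38(1\pm z)^2$ and $\frac34(1-z^2)$. Let $\varphi$ be the integral of the largest of these three functions over the range allowed by cut 1. Then

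$$
\frac{d\sigma_{WW^*}}{dm_{jj}^2}\le b\equiv\frac{g_L^2\,m_{jj}^2\,\sigma_0^-\,\varphi}{16\pi^2(m_{jj}^2-m_W^2)^2}. \tag{16}
$$

**Table 3.** Values of Eqs. (13), (15) and (16).

| $m_{jj}$ (GeV) | 20 | 40 | 50 | 60 | 100 | 110 | 120 | 130 | 140 |
|---|---|---|---|---|---|---|---|---|---|
| $df/dm_{jj}^2$ ($10^{-5}$ GeV⁻²) | 4.70 | 4.55 | 4.43 | 4.29 | 3.41 | 3.09 | 2.71 | 2.24 | 1.62 |
| $\sigma_0^-$ (pb) | 2.83 | 1.62 | 1.55 | 1.59 | 2.28 | 2.55 | 2.82 | 3.06 | 3.17 |
| $\varphi$ | 0.141 | 0.146 | 0.149 | 0.154 | 0.185 | 0.196 | 0.221 | 0.287 | 0.468 |
| $b$ ($10^{-4}$ fb GeV⁻²) | 0.12 | 0.43 | 0.99 | 2.87 | 8.98 | 5.07 | 3.80 | 3.64 | 4.51 |

We integrate with the trapezoidal rule in $m_{jj}^2$. This is conservative, as the tabulated signal is concave and $b$ is convex in each bin. In bins (I, II) we obtain $f=(0.144,\,0.249)$ and $\sigma_{WW^*}\le(0.31,\,4.53)$ fb.

Each emission group describes the production and decay of a virtual left-handed quark of squared mass $\tau$. Put $x=\tau/s$ and $w=m_W^2/\tau$. The calculation has four ingredients:

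- Production is half of Eq. (9), with $\sum|C|^2$ replaced by $P_q^2=\sum_h\left[-e^2Q_q/s+g_Z^2g_h^eg_L^q/(s-m_Z^2)\right]^2$. Here $g^f=T_L-s_W^2Q$, which gives $P_u^2=4.74$ and $P_d^2=3.63$ TeV⁻⁴.
- The propagator and decay contribute $g_L^2(1-w)^2(1+2w)\,d\tau/(64\pi^2m_W^2)$.
- The variable $m_{jj}^2$ is linearly distributed on $[0,\,s(1-x)(1-w)]$.
- Its asymmetry is the polarization $(1-x/2)/(1+x/2)$ times the analyzing power $|1-2w|/(1+2w)$.

Multiplying these factors gives

$$
\frac{d^2\sigma_q}{d\tau\,dm_{jj}^2}\le\frac{g_L^2P_q^2}{1024\pi^3m_W^2}\,(1-x)(1-w)\max\{2+2xw,\ 4w+x\}\le\frac{g_L^2P_q^2}{1024\pi^3m_W^2}. \tag{17}
$$

For the first entry of the maximum, the last step follows from $xw=0.112$ and $(1-x)(1-w)\le(1-\sqrt{xw})^2$. For the second it follows from $4w(1-w)\le1$.

At fixed $m_{jj}$, cut 1 leaves an interval of 4800 GeV² in $\tau$. Even without cut 3, we thus have $\sigma_u\le(0.059,\,0.176)$ fb and $\sigma_d\le(0.045,\,0.134)$ fb. Equation (14) now gives

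$$
\bar\sigma\le(1.03,\ 8.5)\ \text{fb}. \tag{18}
$$

The bound holds whichever quark carries the $c$ tag, so it also covers mistagged events.

**Significance.** We adopt the projected tagging probabilities of Ref. [19]:

| True flavor | $b$ | $c$ | $s$ | $u,d$ |
|---|---|---|---|---|
| $b$ tag | 0.8 | 0.003 | 0.0001 | 0.0005 |
| $c$ tag | 0.02 | 0.8 | 0.008 | 0.01 |

The signal is double-tagged with probability 0.64. For the background, summing over flavors with $|V_{ij}|^2$ and over both tag assignments gives a weight of $1.21\times10^{-3}$. The irreducible $cb$ channel supplies 89% of this weight.

We include the branching ratio $2/9$, both $W$ charges, and an acceptance factor of 0.8 as in Ref. [3]. For luminosity $\mathcal L$,

$$
S=(0.0152,\ 0.0263)\,\sigma\mathcal L,\qquad B\le(0.45,\ 3.7)\,\frac{\mathcal L}{\text{ab}^{-1}}. \tag{19}
$$

We add the values of $S/\sqrt{S+B}$ for the two bins in quadrature. Current CEPC studies use $\mathcal L=21.6$ ab⁻¹ [20]. At this luminosity, $\sigma=0.063$ fb gives $S=(20.7,\,35.8)$ and $B\le(9.7,\,80)$, which is $5\sigma$. It corresponds to $\Lambda=8.0$ TeV, and Eq. (12) converts this into Table 4.

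**Table 4.** Projected reach of the benchmarks.

| | $g_R=3$ | $g_R=3.5$ |
|---|---|---|
| Luminosity for $5\sigma$ at $m_{Z'}=7$ TeV | 11 ab⁻¹ | 4.8 ab⁻¹ |
| $5\sigma$ reach in $m_{Z'}$ with 21.6 ab⁻¹ | **7.8 TeV** | **9.1 TeV** |
| Same, using bin II only | 6.9 TeV | 8.1 TeV |
| $m_{Z'}$ at the sensitivity $\Lambda\approx10$ TeV quoted in Ref. [3] | 9.8 TeV | 11.4 TeV |

These projections omit initial-state and QCD radiation, jet smearing, systematic errors and other background processes. Bin I is the more exposed to smearing, since neutrinos in heavy-flavor jets lower $m_{jj}$. For this reason we also quote bin II alone.

Modern tagging is essential. With a 10% charm mistag rate, Ref. [2] finds a 95% CL sensitivity of only $\Lambda\approx5.8$ TeV.

## 4 Conclusions

We have found the maximum of the $Z'$-induced $e^+e^-\to tc$ rate in the LRMM, Eq. (11), and explicit mass matrices that reach it. The scenarios previously proposed at $m_{Z'}=7$ TeV yield less than one event. For $g_R=g_L$, no allowed $Z'$ can by itself give a $5\sigma$ semileptonic signal with 21.6 ab⁻¹.

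An observable signal is possible with order-one right-handed top–charm mixing and a larger $SU(2)_R$ coupling. This gives up parity, and with it the model's solution to the strong CP problem.

Our benchmarks pass the constraints examined here and have rates 3000 to 5600 times that of the best earlier scenario. At parton level they can be discovered up to $m_{Z'}=7.8$ TeV for $g_R=3$ and 9.1 TeV for $g_R=3.5$. At the same gauge and Yukawa limits, no other mass matrices raise the $Z'$-induced cross section by more than about 3%.
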